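\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Backward dynamics via the four-point condition]{Backward dynamics of non-expanding maps via the four-point condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Arosio, Fiacchi, Guerini and Karlsson on non-expanding self-maps of proper geodesic Gromov hyperbolic spaces: the backward Denjoy--Wolff theorem, and the existence of backward orbits converging to a repelling boundary regular fixed point. The proofs are direct estimates of Gromov products. They use no Julia lemma, no shadowing or local-to-global theorem for quasi-geodesics, and no structure theory of elliptic maps. In particular, convergence in the parabolic case follows from the pigeonhole principle.
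\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Denjoy and Wolff, the iterates of a holomorphic self-map of the disc without fixed points converge to a point of the unit circle. The reason is metric. Karlsson \cite{Kar} showed that if a non-expanding self-map $f$ of a proper Gromov hyperbolic space $X$ has an unbounded forward orbit, then all its forward orbits tend to the same point of the Gromov boundary $\partial_GX$, the \textit{Denjoy--Wolff point} of $f$.

The corresponding problem in negative time concerns \textit{backward orbits}, that is, sequences $(x_n)_{n\geq0}$ with $f(x_{n+1})=x_n$, which have \textit{bounded step}, meaning that $\sup_n d(x_n,x_{n+1})<+\infty$. In the disc, Poggi-Corradini \cite{PC1} constructed such orbits at repelling boundary fixed points, and Bracci \cite{Br} and Poggi-Corradini \cite{PC2} studied their convergence. Extensions to the ball and to strongly convex domains were obtained in \cite{Os,AR,AG,AAG}, but convergence for parabolic maps stayed open. It was settled by Arosio, Fiacchi, Guerini and Karlsson \cite{AFGK}, who, building on \cite{AFGG}, carried the theory over to Gromov hyperbolic spaces.

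Their results relate two numbers. The first is the \textit{stable dilation} $\Lambda_\eta$ at a boundary regular fixed point (BRFP) $\eta$; this notion and the remaining terminology are recalled in Section \ref{sec:prelim}. The second is the \textit{backward step rate} of a backward orbit with bounded step,
$$b(x_n):=\lim_{m\to+\infty}\frac{\sigma_m}{m},\qquad\text{where}\quad \sigma_m:=\lim_{n\to+\infty}d(x_n,x_{n+m}).$$
These limits exist because $d(x_n,x_{n+m})$ is non-decreasing in $n$ and $(\sigma_m)$ is subadditive. The purpose of this paper is to give simpler proofs of the following two theorems, in their full generality.

\begin{theorem}[{\cite[Theorem 1.5]{AFGK}}]\label{main1}
Let $f$ be a non-expanding self-map of a proper geodesic Gromov hyperbolic space. Every repelling BRFP $\eta$ of $f$ is the limit of a backward orbit $(x_n)$ with bounded step satisfying $b(x_n)=\log\Lambda_\eta$.
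\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{AFGK}}]\label{main2}
Let $f$ be a non-expanding self-map of a proper geodesic Gromov hyperbolic space, and suppose that $f$ is not weakly elliptic. Every backward orbit $(x_n)$ which has bounded step and is not relatively compact converges to a BRFP $\eta$, and $\log\Lambda_\eta=b(x_n)$. Furthermore:
\begin{itemize}
\item[i)] if $b(x_n)>0$, then $\eta$ is repelling, and $(x_n)$ is a discrete quasi-geodesic contained in a geodesic region with vertex $\eta$;
\item[ii)] if $b(x_n)=0$, then $f$ is parabolic with Denjoy--Wolff point $\eta$, and for every point $a$ of the horofunction boundary associated with $\eta$ the orbit avoids some horosphere $\{h_{a,p}\leq c\}$.
\end{itemize}
\end{theorem}

The proofs in \cite{AFGK} rest on a theory of the stable dilation. It starts from an approximate Julia lemma, derived from the comparison of the horofunction and Gromov boundaries in \cite{WW}, and leads to a classification of BRFPs which uses the structure of the limit retract. Case i) of Theorem \ref{main2} also requires the local-to-global and shadowing theorems for quasi-geodesics, and the equality $\log\Lambda_\eta=b(x_n)$ is deduced there from Theorem \ref{main1} and a uniqueness theorem.

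We use none of this. Apart from the description of $\partial_GX$ by Gromov products, the only result we quote is Ca\l ka's theorem that forward orbits are either bounded or escaping. The idea is to look at the increments
$$d(x_0,x_{n+m})-d(x_0,x_n)$$
for a fixed $m$. If $b(x_n)=0$, the pigeonhole principle shows that they are at most $1$ on a set of times $n$ with bounded gaps. At those times the Gromov product of $x_n$ and $f^m(x_0)$ is at least about $\frac12d(x_0,f^m(x_0))$, so the backward orbit follows the forward orbit to the boundary. The same times rule out strongly elliptic maps and give the avoided horosphere. If $b(x_n)>0$, the four-point condition shows that the increments are eventually about $m\,b(x_n)$ along the multiples of a large $m$. A short induction (Lemma \ref{chain}) then gives convergence inside a geodesic region, and the stable dilation is read off from the orbit. The same induction provides the compactness needed for Theorem \ref{main1}.

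Several of these steps have antecedents. The argument for $b(x_n)=0$ is a backward counterpart of Karlsson's proof of the forward theorem by Gromov products \cite{Kar}, with the times above in place of record times. The estimate for $b(x_n)>0$ adapts the classical proof that an isometry $g$ with $d(x,g^2x)>d(x,gx)+2\delta$ is hyperbolic (see \cite[Chapitre 9]{CDP}). Lemma \ref{chain} is an induction of a standard kind in hyperbolic spaces, and does the job of the summation estimates in \cite{PC2,Os,AR}. The construction of backward orbits by stopping forward orbits is due to Poggi-Corradini \cite{PC1}. He and Ostapyuk \cite{Os} stop an orbit when it leaves a neighbourhood of $\eta$, while \cite{AG,AAG,AFGK} use horospheres in order to treat non-isolated BRFPs. We return to neighbourhoods, for which Lemma \ref{chain} removes the need for isolation.

Section \ref{sec:rate} contains the part common to the two theorems. Their proofs are completed in Sections \ref{sec:existence} and \ref{sec:DW}, which are independent of each other.

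\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,d)$ is a proper geodesic Gromov hyperbolic space and $f\colon X\to X$ is non-expanding, that is, $1$-Lipschitz.

\subsection{Gromov products}
Given a base-point $p\in X$, we write
$$|x|:=d(p,x),\qquad (x,y):=\tfrac12\big(|x|+|y|-d(x,y)\big).$$
The Gromov product $(x,y)$ is $1$-Lipschitz in each variable, and
\begin{equation}\label{trivial}
|x|-d(x,y)\leq (x,y)\leq |x|.
\end{equation}
Hyperbolicity means that there is $\delta>0$ such that, for every base-point,
\begin{equation}\label{four}
(x,z)\geq\min\{(x,y),(y,z)\}-\delta,\qquad\forall\, x,y,z\in X.
\end{equation}
In terms of distances, this \textit{four-point condition} reads
\begin{equation}\label{fourdist}
|y|+d(x,z)\leq\max\{|x|+d(y,z),\ |z|+d(x,y)\}+2\delta.
\end{equation}

We need the following standard facts on the Gromov boundary (see \cite[Chapter III.H.3]{BH}). Every $\eta\in\partial_GX$ is the endpoint of a geodesic ray starting at $p$, and two rays with the same endpoint stay at bounded distance. A sequence $(z_k)$ in $X$ converges to a point of $\partial_GX$ if and only if $(z_i,z_j)\to+\infty$ as $i,j\to+\infty$. If we set $(x,\eta):=\liminf_{z\to\eta}(x,z)$, then
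\begin{equation}\label{conv}
z_k\to\eta\iff (z_k,\eta)\to+\infty.
\end{equation}

The function $(\,\cdot\,,\eta)$ is $1$-Lipschitz, so convergence to $\eta$ is unaffected by moving the points a bounded distance. Taking lower limits shows that \eqref{four} remains true when one of $x,y,z$ is replaced by $\eta$. Together with \eqref{conv}, this gives
\begin{equation}\label{limits}
(x,\eta)\leq\liminf_{k}\,(x,z_k)\leq\limsup_{k}\,(x,z_k)\leq(x,\eta)+\delta\qquad\text{if } z_k\to\eta.
\end{equation}

\begin{definition}
A \textit{geodesic region} with vertex $\eta$ is a set $\{x: d(x,\gamma)<R\}$, where $R>0$ and $\gamma$ is a geodesic ray with endpoint $\eta$. A sequence $(x_n)$ is a \textit{discrete quasi-geodesic} if there are $A\geq1$ and $B\geq0$ with $A^{-1}k-B\leq d(x_n,x_{n+k})\leq Ak+B$ for all $n,k\geq0$.
\end{definition}

\begin{lemma}\label{ray}
Let $\gamma$ be a geodesic ray from $p$ to $\eta$. For all $t\geq0$ and $x\in X$,
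$$(\gamma(t),\eta)\geq t-\delta,\qquad d\big(x,\gamma(|x|)\big)\leq2\big(|x|-(x,\eta)\big)+4\delta.$$
A subset of $X$ lies in a geodesic region with vertex $\eta$ if and only if the function $|x|-(x,\eta)$ is bounded on it.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{limits}, since $(\gamma(t),\gamma(s))=t$ for $s\geq t$. For $t=|x|\geq(x,\eta)$, condition \eqref{four} then gives $(x,\gamma(t))\geq(x,\eta)-2\delta$. This is the second inequality, and it implies the ``if'' part. Conversely, $|x|-(x,\eta)$ is Lipschitz and bounded on $\gamma$, hence bounded on every geodesic region with vertex $\eta$.
\end{proof}

The next lemma says that a chain with bounded steps which moves steadily away from $p$ travels almost radially.

\begin{lemma}\label{chain}
Let $D\geq 0$ and let $y_0,\dots,y_N\in X$ satisfy $d(y_j,y_{j+1})\leq D$ and $|y_{j+1}|\geq|y_j|+\delta$ for $0\leq j<N$. Then
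$$(y_j,y_N)\geq|y_j|-D-\delta,\qquad 0\leq j\leq N.$$
\end{lemma}

\begin{proof}
This is clear for $j=N$. If it holds for $j+1$, then $(y_{j+1},y_N)\geq|y_j|-D$. Also $(y_j,y_{j+1})\geq|y_j|-D$ by \eqref{trivial}. So it holds for $j$ by \eqref{four}.
\end{proof}

\subsection{Horospheres}
A point $a$ of the horofunction boundary is \textit{associated with} $\eta\in\partial_GX$ if its horofunction is of the form
$$h_{a,p}(x)=\lim_{k\to+\infty}\big(d(x,z_k)-|z_k|\big),\qquad\text{with } z_k\to\eta.$$
The Busemann function of a ray with endpoint $\eta$ is an example. The sets $\{h_{a,p}\leq c\}$ are the \textit{horospheres} centered at $a$; a change of base-point only adds a constant to $h_{a,p}$. Since $d(x,z_k)-|z_k|=|x|-2(x,z_k)$, we get from \eqref{limits}
\begin{equation}\label{horo}
h_{a,p}(x)\geq|x|-2(x,\eta)-2\delta.
\end{equation}

\subsection{Boundary regular fixed points}

\begin{definition}[\cite{AFGG,AFGK}]
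The \textit{dilation} of $f$ at $\eta\in\partial_GX$ is given by
$$\log\lambda_{\eta,p}(f):=\liminf_{z\to\eta}\big(|z|-|f(z)|\big).$$
The point $\eta$ is a \textit{BRFP} if $\lambda_{\eta,p}(f)<+\infty$ and $f(w_k)\to\eta$ whenever $w_k\to\eta$ inside a geodesic region with vertex $\eta$. Its \textit{stable dilation} is given by
$$\log\Lambda_\eta:=\lim_{n\to+\infty}\frac{\log\lambda_{\eta,p}(f^n)}{n}.$$
A BRFP is \textit{repelling} if $\Lambda_\eta>1$ and \textit{indifferent} if $\Lambda_\eta=1$.
\end{definition}

\begin{remark}
Replacing $p$ by $q$ changes $\log\lambda_{\eta,p}(f^n)$ by at most $2d(p,q)$, so we are free to choose the base-point. It is shown in \cite{AFGK} that the limit defining $\Lambda_\eta$ exists at every BRFP. We do not rely on this: at the limit of a backward orbit with bounded step, its existence is part of Proposition \ref{rate}.
\end{remark}

By \eqref{trivial} and non-expansion, for all $w,z\in X$ we have
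\begin{equation}\label{image}
(f(w),f(z))\geq|f(z)|-d(w,z)=2(w,z)-|w|-\big(|z|-|f(z)|\big).
\end{equation}

\subsection{Forward orbits}

\begin{theorem}[Ca\l ka \cite{Ca}]\label{calka}
If a forward orbit of a non-expanding self-map of a proper metric space has a bounded subsequence, then it is bounded.
\end{theorem}

\begin{definition}
The map $f$ is \textit{elliptic} if one, hence every, forward orbit is bounded. In that case let $\omega_f$ be the set of all limit points of forward orbits; $f$ is \textit{strongly elliptic} if $\omega_f$ is relatively compact and \textit{weakly elliptic} otherwise. The map $f$ is \textit{parabolic} if its forward orbits converge to an indifferent BRFP.
\end{definition}

\section{Backward step rate and stable dilation}\label{sec:rate}

In this section $(x_n)$ is a backward orbit with bounded step, $b:=b(x_n)$, and the base-point is $p:=x_0$. Non-expansion gives
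\begin{equation}\label{mono}
|f^m(p)|\leq|x_m|\leq d(x_n,x_{n+m})\leq\sigma_m\leq m\sigma_1,\qquad\forall\, n,m\geq0.
\end{equation}

\begin{lemma}\label{escape}
If $(x_n)$ is not relatively compact, then $|x_n|\to+\infty$.
\end{lemma}

\begin{proof}
Suppose that $|x_k|\leq R$ for infinitely many $k$. By \eqref{mono} and Theorem \ref{calka}, $M:=\sup_j|f^j(p)|$ is finite. Given $n$, choose such a $k\geq n$. Then $d(x_n,f^{k-n}(p))\leq d(x_k,p)\leq R$, so $|x_n|\leq M+R$. Thus $(x_n)$ is relatively compact.
\end{proof}

\begin{proposition}\label{positive}
If $b>0$, then $|x_n|/n\to b$, and $(x_n)$ is a discrete quasi-geodesic which converges to a point $\eta\in\partial_GX$ inside a geodesic region with vertex $\eta$.
\end{proposition}

\begin{proof}
Set $\tau_m:=\sigma_{2m}-\sigma_m-2\delta-1$, so that $\tau_m/m\to b$. Take any $m$ large enough that $\tau_m\geq\delta$, and let $y_j:=x_{jm}$. There is $J\geq1$ such that $d(y_{j-1},y_{j+1})\geq\sigma_{2m}-1$ for $j\geq J$. Applying \eqref{fourdist} to $y_{j-1},y_j,y_{j+1}$ we find
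$$\max\{|y_{j-1}|,|y_{j+1}|\}\geq|y_j|+\tau_m,\qquad j\geq J.$$
Since $b>0$, the sequence $(y_j)$ is unbounded, so after increasing $J$ we may assume that $|y_{J-1}|\leq|y_J|$. Whenever $|y_{j-1}|\leq|y_j|$, the maximum above has to be $|y_{j+1}|$. Hence, by induction,
\begin{equation}\label{growth}
|y_{j+1}|\geq|y_j|+\tau_m,\qquad j\geq J.
\end{equation}

As the step is bounded, \eqref{growth} gives $\liminf_n|x_n|/n\geq\tau_m/m$. This holds for all large $m$, and $|x_n|\leq\sigma_n$, so $|x_n|/n\to b$. By \eqref{mono} there is then $B\geq0$ with $\frac b2k-B\leq d(x_n,x_{n+k})\leq\sigma_1k$ for all $n,k\geq 0$. Thus $(x_n)$ is a discrete quasi-geodesic.

Now fix one such $m$. By \eqref{growth} and Lemma \ref{chain},
$$(y_i,y_j)\geq|y_i|-\sigma_m-\delta,\qquad J\leq i\leq j.$$
So $(y_j)$ converges to a point $\eta\in\partial_GX$, and $|y_i|-(y_i,\eta)\leq\sigma_m+2\delta$ for $i\geq J$ by \eqref{limits}. By Lemma \ref{ray} the convergence takes place inside a geodesic region. The same is true for $(x_n)$, because $d(x_n,y_{\lfloor n/m\rfloor})\leq m\sigma_1$.
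\end{proof}

\begin{proposition}\label{rate}
If $(x_n)$ converges to $\eta\in\partial_GX$, then $\eta$ is a BRFP and $\log\Lambda_\eta=b$.
\end{proposition}

\begin{proof}
Since $f^n(x_n)=p$, for all $z\in X$ we have
$$|z|-|f^n(z)|\geq|z|-d(z,x_n)=2(x_n,z)-|x_n|.$$
For $z=x_k$ with $k\geq n$, the left-hand side is at most $\sigma_n$. Therefore
\begin{equation}\label{sandwich}
2(x_n,\eta)-|x_n|\leq\log\lambda_{\eta,p}(f^n)\leq\sigma_n.
\end{equation}
If $b>0$, the lower bound is $|x_n|+O(1)=nb+o(n)$ by Proposition \ref{positive} and Lemma \ref{ray}. If $b=0$, it is at least $-\sigma_n=o(n)$. In both cases $\frac1n\log\lambda_{\eta,p}(f^n)\to b$.

By \eqref{sandwich}, $\lambda_{\eta,p}(f)$ is finite. Taking $z=x_n$ in \eqref{image} and letting $n\to+\infty$, we obtain from \eqref{limits}
$$(f(w),\eta)\geq2(w,\eta)-|w|-\sigma_1-\delta.$$
By Lemma \ref{ray}, the right-hand side tends to $+\infty$ as $w\to\eta$ inside a geodesic region. Hence $f(w)\to\eta$, and $\eta$ is a BRFP.
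\end{proof}

\section{Backward orbits at a repelling BRFP}\label{sec:existence}

In this section $\eta$ is a BRFP, $p$ is any base-point, and $\gamma$ is a geodesic ray from $p$ to $\eta$. We first give a direct proof of a fact contained in \cite[Section 3]{AFGK}.

\begin{lemma}\label{displacement}
The number $D:=\sup_{t\geq0}d(\gamma(t),f(\gamma(t)))$ is finite.
\end{lemma}

\begin{proof}
Choose $A\geq0$ and $z_k\to\eta$ with $|z_k|-|f(z_k)|\leq A$. By \eqref{image} and Lemma \ref{ray},
\begin{equation}\label{alongray}
\liminf_k\,(f(\gamma(t)),f(z_k))\geq t-A-2\delta,\qquad\forall\, t\geq0.
\end{equation}
Thus $\liminf_k(f(z_k),\eta)\geq\min\{t-A-2\delta,\,(f(\gamma(t)),\eta)\}-\delta$ for all $t$. Since $f(\gamma(t))\to\eta$ as $t\to+\infty$, it follows that $f(z_k)\to\eta$. Now \eqref{alongray} and \eqref{limits} give $(f(\gamma(t)),\eta)\geq t-A-3\delta$, and so $(f(\gamma(t)),\gamma(t))\geq t-A-4\delta$ by \eqref{four}. As $|f(\gamma(t))|\leq t+|f(p)|$, we conclude that $D\leq|f(p)|+2A+8\delta$.
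\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\eta$ is repelling, there is $m\geq1$ such that $\log\lambda_{\eta,p}(f^m)>\delta$. By \eqref{conv} there is then $R>0$ such that
\begin{equation}\label{push}
(z,\eta)>R\quad\Longrightarrow\quad|f^m(z)|\leq|z|-\delta.
\end{equation}
Distances are non-negative, so for each integer $k\geq0$ there is a least $N_k\geq0$ with $(f^{mN_k}(\gamma(k)),\eta)\leq R$. Consider the finite backward orbit
$$x^k_n:=f^{mN_k-n}(\gamma(k)),\qquad0\leq n\leq mN_k.$$
Its steps are at most $D$ by Lemma \ref{displacement}. By \eqref{push}, $|x^k_{(j+1)m}|\geq|x^k_{jm}|+\delta$ for $0\leq j<N_k$. Hence $j\delta\leq|x^k_{jm}|\leq k$ for $0\leq j\leq N_k$, and Lemma \ref{chain} gives $(x^k_{jm},\gamma(k))\geq|x^k_{jm}|-mD-\delta$. Since $(\gamma(k),\eta)\geq k-\delta$, condition \eqref{four} yields
\begin{equation}\label{radial}
(x^k_{jm},\eta)\geq|x^k_{jm}|-mD-2\delta,\qquad0\leq j\leq N_k.
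\end{equation}

For $j=0$ this says that the exit points are bounded: $|x_0^k|\leq R+mD+2\delta$. Moreover $|x_n^k|\leq|x_0^k|+nD$, and the case $n=mN_k$ shows that $N_k\to+\infty$. By properness and a diagonal argument, along a subsequence of indices $k$ we have $x_n^k\to x_n\in X$ for every $n$. The sequence $(x_n)$ is a backward orbit with steps at most $D$, and \eqref{radial} gives $(x_{jm},\eta)\geq j\delta-mD-2\delta$. Hence $x_n\to\eta$, and $b(x_n)=\log\Lambda_\eta$ by Proposition \ref{rate}.
\end{proof}

\begin{remark}
The two complements in \cite[Theorem 5.4]{AFGK} also follow. Let $(x_n)$ and $(y_n)$ be backward orbits with bounded step converging to a repelling BRFP $\eta$. First, both have backward step rate $\log\Lambda_\eta$, by Proposition \ref{rate}. Second, $\sup_nd(x_n,y_n)<+\infty$, by the following version of the argument in \cite{AG}. By Proposition \ref{positive} and Lemma \ref{ray}, the distances $d(x_n,\gamma(|x_n|))$ and $d(y_k,\gamma(|y_k|))$ are bounded. Since $|y_k|\to+\infty$ with bounded increments, there is $M$ such that every $n$ admits a $k=k(n)$ with $d(x_n,y_k)\leq M$. Applying $f^{\min\{n,k\}}$ gives $d(x_{n-k},y_0)\leq M$ if $n\geq k$, and $d(x_0,y_{k-n})\leq M$ otherwise. Both orbits tend to the boundary, so $|n-k(n)|$ is bounded, and hence so is $d(x_n,y_n)$.
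\end{remark}

\section{The backward Denjoy--Wolff theorem}\label{sec:DW}

It remains to treat orbits whose backward step rate vanishes. Again the base-point is $p:=x_0$.

\begin{proposition}\label{zero}
Let $(x_n)$ be a backward orbit with bounded step such that $|x_n|\to+\infty$ and $b(x_n)=0$.
\begin{itemize}
\item[i)] The map $f$ is not strongly elliptic.
\item[ii)] If $f$ is not elliptic, then $(x_n)$ and all forward orbits converge to the same point of $\partial_GX$.
\item[iii)] If $x_n\to\eta\in\partial_GX$, then $h_{a,p}(x_m)\geq-1-2\delta$ for all $m\geq0$ and all $a$ associated with $\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
For $m\geq0$ set
$$E_m:=\{n\geq0:\ |x_{n+m}|\leq|x_n|+1\}.$$
Since $b(x_n)=0$, there is $N=N(m)\geq1$ with $\sigma_{Nm}\leq N$. For every $n$, the $N$ numbers $|x_{n+(j+1)m}|-|x_{n+jm}|$, $0\leq j<N$, have sum at most $\sigma_{Nm}\leq N$, so one of them is at most $1$. Hence
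\begin{equation}\label{gaps}
E_m\cap[n,n+Nm]\neq\varnothing,\qquad\forall\, n\geq0.
\end{equation}

[\textit{Proof of} i)]
Suppose that $f$ is strongly elliptic. Then there is $R>0$ such that $\limsup_m|f^m(y)|<R$ for all $y\in X$. Applying this to a finite $1$-net of the compact sphere $S:=\{|y|=R+3\}$, we find $m$ such that $|f^m(y)|\leq R+1$ on $S$. For large $n$, a geodesic from $p$ to $x_{n+m}$ meets $S$ at a point $y$, and
$$|x_n|\leq|f^m(y)|+d(y,x_{n+m})\leq|x_{n+m}|-2.$$
So $E_m$ is finite, contradicting \eqref{gaps}.

[\textit{Proof of} ii)]
By Theorem \ref{calka}, $r_m:=\frac12(|f^m(p)|-1)\to+\infty$. Fix $m$, and for each $n$ choose $n'\in E_m\cap[n,n+Nm]$. Then
$$d(f^m(p),x_{n'})\leq d(p,x_{n'+m})\leq|x_{n'}|+1,$$
so $(f^m(p),x_{n'})\geq r_m$. Also $(x_{n'},x_n)\geq|x_n|-Nm\sigma_1\to+\infty$. By \eqref{four},
$$(f^m(p),x_n)\geq r_m-\delta\qquad\text{for all large } n.$$
Using \eqref{four} once more, $(x_i,x_j)\geq r_m-2\delta$ for all large $i,j$. As $m$ is arbitrary, $(x_n)$ converges to a point $\eta\in\partial_GX$. By \eqref{limits} we have $(f^m(p),\eta)\geq r_m-2\delta$, so the forward orbit of $p$, and with it every forward orbit, converges to $\eta$.

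[\textit{Proof of} iii)]
For $n\in E_m$, \eqref{mono} gives $d(x_m,x_{n+m})\geq|x_n|\geq|x_{n+m}|-1$, so that $2(x_m,x_{n+m})\leq|x_m|+1$. Letting $n\to+\infty$ in $E_m$ we get $2(x_m,\eta)\leq|x_m|+1$, and the claim follows from \eqref{horo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $b(x_n)>0$, all the assertions are contained in Propositions \ref{positive} and \ref{rate}. Suppose that $b(x_n)=0$. By Lemma \ref{escape}, Proposition \ref{zero} applies. By its part i) and the hypothesis, $f$ is not elliptic. By part ii), $(x_n)$ converges to the Denjoy--Wolff point $\eta$. By Proposition \ref{rate}, $\eta$ is a BRFP with $\log\Lambda_\eta=0$, so $f$ is parabolic. By part iii), the orbit avoids $\{h_{a,p}\leq c\}$ for every $a$ associated with $\eta$ and every $c<-1-2\delta$.
\end{proof}

\begin{remark}
As in \cite{AFGK}, weakly elliptic maps have to be excluded only when $b(x_n)=0$. The question raised there, whether the orbit must still converge in that case, is not answered by the argument above.
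\end{remark}

\end{document}
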